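\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,mathtools}
\usepackage[a4paper,margin=2.3cm]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}{Example}
\numberwithin{equation}{section}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\LV}{\mathscr{L}_{V}}

\begin{document}

\title[Pseudomodes without WKB expansion]{Pseudomodes for biharmonic operators without WKB expansion}
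\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the three main theorems of Nguyen Duc on pseudomodes of one-dimensional biharmonic operators with complex potentials. A contraction argument produces an exact travelling wave once the potential is changed by a small real function, and the flux identity shows that this wave decays. No transport equation is solved. All three theorems follow from one estimate on an interval, with the original rates and under weaker hypotheses.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Context and motivations}
A non-self-adjoint operator $H$ can have a very large resolvent at points $\lambda$ far from its spectrum. The usual way to prove this is to exhibit a \emph{pseudomode}, that is, a vector $\Psi\neq0$ for which $\|(H-\lambda)\Psi\|/\|\Psi\|$ is small. The point $\lambda$ is then called a \emph{pseudoeigenvalue}.

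Davies \cite{Da99} constructed pseudomodes for semi-classical Schr\"odinger operators. Krej\v{c}i\v{r}\'ik and Siegl \cite{KS19} gave a construction at large energies which does not require the potential to be homogeneous. It was adapted to the damped wave equation in \cite{AS20}, to Dirac operators in \cite{KN22}, and by Nguyen Duc \cite{ND} to
\[
\LV=\frac{\dd^4}{\dd x^4}+V(x),\qquad V:\R\to\C .
\]
For Schr\"odinger and Dirac operators, resolvent asymptotics have since been obtained in \cite{ArS23,ANS26}.

The paper \cite{ND} has three main theorems. They concern large $\Re\lambda$, large $\Im\lambda$, and the semi-classical limit. The proof given there, which is the only one we know of, is a WKB construction. One solves the eikonal equation and $N$ transport equations, describes the solutions and the remainder by induction using Fa\`a di Bruno's formula, and checks in each regime that the real part of the eikonal term dominates all other terms of the phase. In this article we replace these steps by two observations. Rescale so that the energy is $1$ and the potential $U$ is small.

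\begin{enumerate}[label=\textbf{\arabic*)}]
\item The obstacle to solving $u^{(4)}+Uu=u$ with $u'/u$ close to $-i$ lies at a single frequency, namely $2$, which couples $e^{-ix}$ to $e^{ix}$. A correction $R$ of the potential removes the obstacle, and the corrected equation is solved exactly by the contraction principle. Since $R$ contains no low frequencies, it is controlled by a high derivative. This gives the rate in all three theorems.
\item The correction can be chosen \emph{real}. It is then absent from the flux identity
\[
\frac{\dd}{\dd x}\Im\big(\bar u\,u'''-\bar u'u''\big)=-\Im U\,|u|^2 ,
\]
so the decay of $u$ follows from the sign of $\Im U$ alone.
\end{enumerate}

The idea in 1) of perturbing the coefficient, cutting out the resonant frequency and solving a nonlinear phase equation by contraction is due to Heitman, Bremer and Rokhlin \cite{HBR15}; see also \cite{BR16}. They use it to find non-oscillatory phase functions for $y''+\lambda^2qy=0$ with $q>0$, assuming exponential decay of a Fourier transform. The flux identity is Lagrange's classical one. From \cite{KS19,ND} we take the use of a cut-off wave, the location of its support, and the comparison argument leading to \eqref{eq:compare}. What we add is the real correction for a complex potential, its combination with the flux identity, and the choice of the algebra $W^{n,\infty}$, in which the contraction takes a few lines. Our pseudomodes are given by a convergent iteration instead of a closed formula. No result of the cited papers is used in the proofs.

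\subsection{Notations and conventions}
\begin{enumerate}[label=\arabic*)]
\item We put $\N_0=\{0,1,\dots\}$, $\R_0^+=[0,\infty)$ and $\R_0^-=(-\infty,0]$. The $L^2$-norm is $\|\cdot\|$, and $\hat f(\xi)=\int e^{-ix\xi}f(x)\,\dd x$.
\item We write $\lambda=\alpha+i\beta$ with $\alpha,\beta\in\R$. An integer $N\in\N_0$ is fixed, and $n\coloneqq N+1$.
\item For an interval $J$ and a length $\ell>0$, we equip $W^{n,\infty}(J)$ with the norm
\[
\|f\|_{\ell,J}\coloneqq\max_{0\le j\le n}\ell^{j}\|f^{(j)}\|_{L^\infty(J)} .
\]
\item The symbols $\lesssim$, $\gtrsim$ and $\approx$ denote inequalities up to positive constants that are independent of $x$, $\lambda$ and the semi-classical parameter $h$. A statement holds for $x\gtrsim1$ if it holds for all sufficiently large $x$.
\end{enumerate}

\subsection{Structure of the paper}
Section~\ref{sec:statements} contains the hypotheses and the theorems. In Section~\ref{sec:construction} we construct the wave and prove the basic estimate, Proposition~\ref{prop:main}. Sections~\ref{sec:real} and~\ref{sec:imag} deduce the theorems by choosing the interval in this estimate.

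\section{Statements, results and applications}\label{sec:statements}

\subsection{Statements and results}
The operator $\LV$ is taken on its maximal domain in $L^2$. All our pseudomodes are non-zero, compactly supported elements of $W^{4,\infty}$, so they lie in this domain.

\subsubsection{Large real pseudoeigenvalues}

\begin{assumption}\label{as:1}
The potential $V\in W^{N+1,\infty}_{\mathrm{loc}}(\R)$ has the following properties.
\begin{enumerate}[label=\textbf{\arabic*)}]
\item $\displaystyle\limsup_{x\to-\infty}\Im V(x)<0<\liminf_{x\to+\infty}\Im V(x)$.
\item For some continuous functions $\tau_\pm:\R_0^\pm\to(0,\infty)$ and for $1\le j\le N+1$,
\begin{equation}\label{eq:der}
V^{(j)}=\OO\big(\tau_\pm^{j}\,|V|\big),\qquad x\to\pm\infty .
\end{equation}
\item If $V$ is unbounded at $\pm\infty$, then $1/\tau_\pm$ is Lipschitz on a neighbourhood of $\pm\infty$, and for some $\eps_1>0$ we have, as $x\to\pm\infty$,
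\begin{gather}
\Im V'=\OO\big(\tau_\pm|\Im V|\big),\label{eq:imder}\\
\tau_\pm^{4}\big(\tau_\pm^{12+4\eps_1}+|\Re V|^{3+\eps_1}\big)=\OO\big(|\Im V|^4\big).\label{eq:size}
\end{gather}
\end{enumerate}
\end{assumption}

Fix $\eps_2\in(0,\frac13)$ and put
\[
\theta\coloneqq\frac{3+\eps_1}{4+\eps_1}=\frac34+\frac{\eps_1}{4(4+\eps_1)} .
\]
If $V$ is unbounded at $\pm\infty$, let $\delta_\alpha^\pm$ be the least $x>0$ with $|\Im V(\pm x)|/\tau_\pm(\pm x)=\alpha^\theta$. The proof of Lemma~\ref{lem:ends} shows that it exists for $\alpha\gtrsim1$. If $V$ is bounded at $\pm\infty$, let $\delta_\alpha^\pm\coloneqq\alpha^{3/(4-3\eps_2)}$. Finally, fix $B=[-\beta_-,\beta_+]$, where $\beta_\pm\ge0$ and
\begin{equation}\label{eq:B}
\limsup_{x\to-\infty}\Im V(x)<-\beta_-,\qquad \beta_+<\liminf_{x\to+\infty}\Im V(x).
\end{equation}

\begin{theorem}\label{thm:1}
Under Assumption~\ref{as:1}, for $\alpha\gtrsim1$ and $\beta\in B$ one can find $\Psi_{\lambda,N}\in\operatorname{Dom}(\LV)$ with
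\[
\frac{\|(\LV-\lambda)\Psi_{\lambda,N}\|}{\|\Psi_{\lambda,N}\|}
\lesssim\alpha^{-\frac{N+1}{4}}+\sigma_-^{(N)}(\alpha)+\sigma_+^{(N)}(\alpha),
\]
where
\[
\sigma_\pm^{(N)}(\alpha)\coloneqq\alpha^{-\frac{N+1}{4}}\sup_{0\le\pm x\le\delta_\alpha^\pm}\tau_\pm(x)^{N+1}|V(x)| .
\]
When $V$ and $\tau_\pm$ are both bounded at $\pm\infty$, one has $\sigma_\pm^{(N)}(\alpha)\lesssim\alpha^{-\frac{N+1}{4}}$.
\end{theorem}

\subsubsection{Large imaginary pseudoeigenvalues}
Here $\LV$ acts in $L^2(\R_0^+)$, and $\tau\coloneqq\tau_+$.

\begin{assumption}\label{as:2}
With $m=\max\{N+1,2\}$, the potential $V\in W^{m,2}_{\mathrm{loc}}(\R_0^+)$ has the following properties.
\begin{enumerate}[label=\textbf{\arabic*)}]
\item $\Im V(x)\to+\infty$ as $x\to+\infty$.
\item Conditions 2) and 3) of Assumption~\ref{as:1} hold at $+\infty$, with \eqref{eq:der} for $1\le j\le m$.
\item For some $t_1,t_2\in\big[0,\frac{\eps_1}{20(3+\eps_1)}\big]$ and for $x\gtrsim1$,
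\begin{equation}\label{eq:slope}
(\Im V)^{1-t_1}\tau^{1+t_2}\lesssim\Im V',\qquad|\Im V''|\lesssim\tau\,\Im V' .
\end{equation}
\end{enumerate}
\end{assumption}

For $\beta\gtrsim1$, the equation $\Im V(x_\beta)=\beta$ has a unique solution, and $x_\beta\to+\infty$ as $\beta\to+\infty$. We set
\[
\tau_\beta\coloneqq\tau(x_\beta),\qquad\Delta_\beta\coloneqq\eta/\tau_\beta,\qquad J_\beta\coloneqq(x_\beta-2\Delta_\beta,\,x_\beta+2\Delta_\beta),
\]
where $\eta>0$ is any constant for which $J_\beta\subset\R_0^+$ when $\beta\gtrsim1$.

\begin{theorem}\label{thm:2}
Under Assumption~\ref{as:2}, let $\alpha=\alpha(\beta)$ satisfy, for $\beta\gtrsim1$,
\begin{gather}
\alpha-\Re V(x)\approx|\alpha|\qquad\text{for }x\in J_\beta,\label{eq:alpha1}\\
(\beta\tau_\beta)^{4/5}\lesssim|\alpha|\lesssim(\beta/\tau_\beta)^{1/\theta}.\label{eq:alpha2}
\end{gather}
Then there is $c>0$ such that for $\beta\gtrsim1$ one can find $\Psi_{\lambda,N}\in\operatorname{Dom}(\LV)$ with
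\[
\frac{\|(\LV-\lambda)\Psi_{\lambda,N}\|}{\|\Psi_{\lambda,N}\|}\lesssim\kappa(\beta)+\sigma(\beta),
\]
where
\[
\kappa(\beta)\coloneqq\exp\bigg(-c\,\frac{\Im V'(x_\beta)\,\tau_\beta^{-2}}{|\alpha|^{3/4}+\beta^{3/4}}\bigg),\qquad
\sigma(\beta)\coloneqq\sum_{j=1}^{N+1}\frac{\tau_\beta^{N+1}\big(|\Re V(x_\beta)|^j+\beta^j\big)}{|\alpha|^{\frac{N-3}{4}+j}} .
\]
\end{theorem}

\subsubsection{Semi-classical setting}
Let $H_h=h^4\frac{\dd^4}{\dd x^4}+W(x)$ act in $L^2(\R)$.

\begin{theorem}\label{thm:3}
Let $W\in W^{N+1,\infty}_{\mathrm{loc}}(\R)$, and let $z=\mu+W(x_0)$ with $\mu>0$ and $x_0\in\R$. Suppose that $\Im W-\Im W(x_0)$ changes sign at $x_0$, that is, near $x_0$ it is negative on one side and positive on the other. Then for all small $h>0$ one can find $\Psi_{h,N}\in\operatorname{Dom}(H_h)$ with
\[
\frac{\|(H_h-z)\Psi_{h,N}\|}{\|\Psi_{h,N}\|}\lesssim h^{N+1}.
\]
\end{theorem}

\begin{remark}
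These statements contain Theorems 2.1--2.3 of \cite{ND}, numbered as in the arXiv version. The differences are as follows.
\begin{enumerate}[label=\textbf{\alph*)}]
\item In \cite{ND} the potential has $N+3$ derivatives, and \eqref{eq:der} is imposed on all of them.
\item In the unbounded case, \cite{ND} assumes $|x|^{\nu_\pm}=\OO(\tau_\pm)$ and $\tau_\pm'=\OO(|x|^{\nu_\pm}\tau_\pm)$. These give $\tau_\pm'=\OO(\tau_\pm^2)$, and hence our Lipschitz condition on $1/\tau_\pm$.
\item Two hypotheses of \cite{ND} are dropped: the bound $\tau_\pm=\OO(|x|^{1/3-\eps_2})$ in the bounded case, and an inequality linking $t_1$ with $t_2$.
\item The error $\sigma^{(N)}(\beta)$ of \cite{ND} is a sum of positive terms over two indices $k$ and $j$. Our $\sigma(\beta)$ consists of the terms with $k=0$.
\end{enumerate}
\end{remark}

\subsection{Applications}
By the last remark, the theorems apply to the potentials admitted in \cite{ND}, from logarithmic to super-exponential ones. One example there violates Assumption~\ref{as:1} and is treated separately. It is also a direct consequence of our basic estimate; see Subsection~\ref{sec:decay}.

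\begin{example}[Decaying potentials]\label{ex:decay}
Let $V\in W^{N+1,\infty}(\R)$ equal $i\operatorname{sgn}(x)|x|^{-\gamma}$ for $|x|\ge x_*>0$, where $0<\gamma<1$, and let $\eps>0$. In the region
\[
\alpha\gtrsim1,\qquad|\beta|\lesssim\alpha^{-\frac{3\gamma}{4(1-\gamma)}-\eps},
\]
there are pseudomodes with $\|(\LV-\lambda)\Psi\|\lesssim\alpha^{-\frac{N+1}{4}}\|\Psi\|$.
\end{example}

\section{Fixed-point construction}\label{sec:construction}
In this section all constants depend only on $n$. In particular, they are independent of $\ell$.

\subsection{An exact wave for a corrected potential}

\begin{lemma}\label{lem:wave}
There is $M_0>0$ with the following property. If $\ell>0$ and $\|U\|_{\ell,\R}\le M\le M_0$, then there exist a real-valued $R\in L^\infty(\R)$ and a nowhere vanishing $u\in W^{4,\infty}_{\mathrm{loc}}(\R)$ such that
\begin{gather}
u^{(4)}+(U-1)u=Ru,\qquad\|R\|_{L^\infty}\lesssim M\ell^{-n},\label{eq:wave}\\
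\big|u^{(j)}/u-(-i)^j\big|\lesssim M,\qquad j=1,2,3.\label{eq:plane}
\end{gather}
\end{lemma}

\begin{proof}
\textbf{(1)} \emph{The equation for the phase.} Let $u(x)=\exp\int_0^xp(t)\,\dd t$ with $p=-i+w$. Then
\begin{equation}\label{eq:low}
u'/u=p,\qquad u''/u=p^2+p',\qquad u'''/u=p^3+3pp'+p'',
\end{equation}
and
\begin{equation}\label{eq:riccati}
u^{(4)}/u=p^4+6p^2p'+3(p')^2+4pp''+p'''=1+Lw+Q(w).
\end{equation}
Here $Lw=w'''-4iw''-6w'+4iw$, and $Q(w)$ is a fixed polynomial in $w,w',w''$ without constant or linear terms. The symbol of $L$ is
\[
P(\xi)=-i(\xi-2)(\xi^2-2\xi+2),
\]
and its only real zero is $\xi=2$.

\textbf{(2)} \emph{Inverting $L$ up to a real error.} Fix a real $\chi\in C_0^\infty((1,3))$ equal to $1$ near $2$. Define $\varphi$, $K_1$ and $K_2$ by
\[
\hat\varphi(\xi)=\chi(\xi),\qquad\hat K_1(\xi)=\frac{\chi(\xi)-1}{P(\xi)},\qquad\hat K_2(\xi)=\frac{\chi(-\xi)}{P(\xi)} .
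\]
Both numerators vanish near $2$, and $P$ has degree $3$. So for $K\in\{K_1,K_2\}$ and $j=0,1,2$ we have $\xi^j\hat K\in H^1(\R)$. Hence $(1+|x|)K^{(j)}\in L^2$, and therefore $K^{(j)}\in L^1$. As distributions, $LK_1=\varphi-\delta_0$ and $LK_2=\bar\varphi$. For $f\in L^\infty(\R)$, the function
\[
Tf\coloneqq K_1*f+K_2*\bar f
\]
thus lies in $W^{2,\infty}(\R)$ and satisfies
\begin{equation}\label{eq:LT}
LTf+f=2\Re(\varphi*f).
\end{equation}
This equation shows that in fact $Tf\in W^{3,\infty}(\R)$.

\textbf{(3)} \emph{The contraction.} Let $X$ be $W^{n,\infty}(\R)$ with the norm $\|\cdot\|_{\ell,\R}$. We have
\[
\|fg\|_X\le2^n\|f\|_X\|g\|_X,\qquad\|K*f\|_X\le\|K\|_{L^1}\|f\|_X .
\]
So the real-linear maps $f\mapsto(Tf)^{(j)}$, $j=0,1,2$, are bounded on $X$ uniformly in $\ell$. Every monomial of $Q$ has degree at least $2$, and consequently
\[
\|Q(Tf)-Q(Tg)\|_X\le CM\|f-g\|_X\qquad\text{if }\ \|f\|_X,\|g\|_X\le2M\le1 .
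\]
Choose $M_0\le\frac12$ with $CM_0\le\frac12$. Since $Q(0)=0$, the map $f\mapsto U+Q(Tf)$ is a contraction of the ball $\|f\|_X\le2M$ into itself. Let $f$ be its fixed point and take $w=Tf$. By \eqref{eq:riccati} and \eqref{eq:LT},
\[
u^{(4)}/u+U-1=Lw+Q(w)+U=LTf+f=2\Re(\varphi*f)\eqqcolon R .
\]
Since $\chi$ vanishes near $0$, we have $\varphi=\psi^{(n)}$ for a Schwartz function $\psi$. Thus
\[
|R|\le2|\psi*f^{(n)}|\le4\|\psi\|_{L^1}M\ell^{-n}.
\]
Finally, $|w|+|w'|+|w''|\lesssim M$, so \eqref{eq:plane} follows from \eqref{eq:low}.
\end{proof}

\subsection{Pseudomode estimate}

\begin{proposition}\label{prop:main}
There is $\eps_0\in(0,\frac12]$ with the following property. Let $k,\ell>0$, let $a<a'\le b'<b$, and put $J=[a,b]$. Suppose that $U\in W^{n,\infty}(J)$ satisfies
\begin{gather*}
\|U\|_{\ell,J}\le M\le\eps_0k^4,\qquad\Im U\le0\ \text{ on }[a,a'],\qquad\Im U\ge0\ \text{ on }[b',b],\\
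A\coloneqq k^{-3}\min\bigg\{\int_a^{a'}|\Im U|\,\dd x,\ \int_{b'}^b|\Im U|\,\dd x\bigg\}\ge1 .
\end{gather*}
Then there is a non-zero $\Psi\in W^{4,\infty}(\R)$, supported in $J$, such that
\begin{equation}\label{eq:main}
\frac{\|\Psi^{(4)}+(U-k^4)\Psi\|}{\|\Psi\|}\lesssim\frac{M}{(k\ell)^n}+k^4e^{-A/6}.
\end{equation}
\end{proposition}

\begin{proof}
\textbf{(1)} \emph{Reduction.} Passing to the variable $y=kx$ and the potential $k^{-4}U(y/k)$ replaces $(k,\ell,M,A)$ by $(1,k\ell,k^{-4}M,A)$ and divides both sides of \eqref{eq:main} by $k^4$. So we may assume $k=1$. Fix $\rho\in C_0^\infty(\R)$ equal to $1$ near $0$. Extend $U$ to $x>b$ by
\[
\rho\Big(\frac{x-b}{\ell}\Big)\sum_{j=0}^{n-1}\frac{U^{(j)}(b)}{j!}(x-b)^j,
\]
and likewise to $x<a$. Then $\|U\|_{\ell,\R}\lesssim M$. For small $\eps_0$, Lemma~\ref{lem:wave} provides $u$ and $R$.

\textbf{(2)} \emph{Decay.} Let $F=\Im(\bar u\,u'''-\bar u'u'')$. By \eqref{eq:plane} we have $F=(2+\OO(M))|u|^2$, so that $|u|^2\le F\le3|u|^2$ for small $\eps_0$. Since $R$ is real, \eqref{eq:wave} gives
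\[
F'=\Im\big(\bar u\,u^{(4)}\big)=-\Im U\,|u|^2 .
\]
Hence $F'/F\ge\frac13|\Im U|$ on $[a,a']$ and $F'/F\le-\frac13|\Im U|$ on $[b',b]$. Integrating, we obtain
\begin{equation}\label{eq:decay}
|u(a)|+|u(b)|\le\sqrt3\,e^{-A/6}\big(|u(a')|+|u(b')|\big).
\end{equation}

\textbf{(3)} \emph{Cut-off.} Both $a'-a$ and $b-b'$ are at least $A/M\ge2$. Take $\zeta\in C_0^\infty((a,b))$ equal to $1$ on $[a+1,b-1]$, with $|\zeta^{(j)}|\lesssim1$ for $j\le4$, and put $\Psi=\zeta u$. Then
\[
\Psi^{(4)}+(U-1)\Psi=R\Psi+\sum_{j=1}^4\binom4j\zeta^{(j)}u^{(4-j)} .
\]
By \eqref{eq:plane}, $|u^{(j)}|\lesssim|u|$ for $j\le3$. In particular, $|u|$ varies by a bounded factor on each interval of length $1$. The sum is supported in $[a,a+1]\cup[b-1,b]$, so its $L^2$-norm is $\lesssim|u(a)|+|u(b)|$. On the other hand, $\Psi=u$ on $[a'-1,b'+1]$, so $\|\Psi\|\gtrsim|u(a')|+|u(b')|$. Now \eqref{eq:main} follows from \eqref{eq:decay} and the bound on $R$.
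\end{proof}

\section{Pseudomodes for large real pseudoeigenvalues}\label{sec:real}

\subsection{Choice of the interval (Proof of Theorem \ref{thm:1})}
Fix $x_*>0$ so large that the asymptotic conditions of Assumption~\ref{as:1} hold for $|x|\ge x_*$. By \eqref{eq:B} we may also assume that, uniformly in $\beta\in B$,
\begin{equation}\label{eq:sign}
\pm\big(\Im V(x)-\beta\big)\gtrsim|\Im V(x)|\gtrsim1\qquad\text{for }\pm x\ge x_* .
\end{equation}

\begin{lemma}\label{lem:ends}
There is $\theta_1>\frac34$ such that for $\alpha\gtrsim1$ one can find $a\in[-\delta_\alpha^-,-x_*)$ and $b\in(x_*,\delta_\alpha^+]$ with
\[
\sup_{[a,b]}|V|=o(\alpha),\qquad\int_a^{-x_*}|\Im V|\,\dd x\gtrsim\alpha^{\theta_1},\qquad\int_{x_*}^b|\Im V|\,\dd x\gtrsim\alpha^{\theta_1}.
\]
\end{lemma}

\begin{proof}
We treat the right half-line. The left one is symmetric, and we keep the smaller of the two exponents. If $V$ is bounded at $+\infty$, take $b=\delta_\alpha^+$ and $\theta_1=3/(4-3\eps_2)$, and use \eqref{eq:sign}.

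Otherwise let $G=|\Im V|/\tau_+$. On $[x_*,\infty)$, condition \eqref{eq:size} says that $\tau_+^{3+\eps_1}\lesssim G$ and $|\Re V|^{3+\eps_1}\lesssim G^4$. Since $|\Im V|=\tau_+G$, it follows that
\[
|V|\lesssim1+G^{1/\theta}\qquad\text{on }\R_0^+ .
\]
In particular, the continuous function $G$ is unbounded, so $\delta_\alpha^+$ exists for $\alpha\gtrsim1$. Fix $\theta_1\in(\frac34,\theta)$ and let $b$ be the first positive point where $G=\alpha^{\theta_1}$. For $\alpha\gtrsim1$ we have $x_*<b<\delta_\alpha^+$, and $|V|\lesssim\alpha^{\theta_1/\theta}=o(\alpha)$ on $[0,b]$. By \eqref{eq:imder} and the Lipschitz condition on $1/\tau_+$, we have $|G'|\lesssim|\Im V|$ almost everywhere on $[x_*,\infty)$. Hence
\[
\int_{x_*}^b|\Im V|\,\dd x\gtrsim G(b)-G(x_*)\gtrsim\alpha^{\theta_1}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:1}]
We apply Proposition~\ref{prop:main} with $J=[a,b]$ from Lemma~\ref{lem:ends} and
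\[
k=\alpha^{1/4},\qquad U=V-i\beta,\qquad a'=-x_*,\qquad b'=x_* .
\]
Write $\tau=\tau_\pm$ on the respective half-lines, and set
\[
S_0=1+\sup_J|V|,\qquad S_n=1+\sup_J\tau^n|V|,\qquad\ell=(S_0/S_n)^{1/n}.
\]
For $0\le j\le n$, condition \eqref{eq:der} and the boundedness of $V^{(j)}$ on $[-x_*,x_*]$ give
\[
|U^{(j)}|\lesssim1+\tau^j|V|\le2S_0^{1-j/n}S_n^{j/n}=2S_0\ell^{-j}\qquad\text{on }J .
\]
So we can take $M=CS_0$, which is $o(k^4)$. The sign conditions hold by \eqref{eq:sign}, and $A\gtrsim\alpha^{\theta_1-3/4}$. Therefore $k^4e^{-A/6}\lesssim\alpha^{-n/4}$, while
\[
\frac{M}{(k\ell)^n}=C\alpha^{-n/4}S_n\lesssim\alpha^{-n/4}+\sigma_-^{(N)}(\alpha)+\sigma_+^{(N)}(\alpha).
\]
This proves the estimate. The last assertion is clear from the definition of $\sigma_\pm^{(N)}$.
\end{proof}

\subsection{Decaying potentials}\label{sec:decay}
For Example~\ref{ex:decay}, keep $k$, $U$, $a'$ and $b'$ as above, and take
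\[
\ell=1,\qquad M\approx1,\qquad b=-a=\alpha^{\frac{3}{4(1-\gamma)}+\frac{\eps}{2\gamma}} .
\]
Then $|\beta|=o(b^{-\gamma})$, so $\pm\Im U(x)\ge\frac12|x|^{-\gamma}$ for $x_*\le\pm x\le b$. Thus $A\gtrsim b^{1-\gamma}\alpha^{-3/4}$, which is a positive power of $\alpha$, and \eqref{eq:main} gives the claim.

\section{Pseudomodes for large imaginary pseudoeigenvalues}\label{sec:imag}

\subsection{Choice of the interval (Proof of Theorem \ref{thm:2})}
Put
\[
k^4=\alpha-\Re V(x_\beta)\approx|\alpha|,\qquad U=V-V(x_\beta),\qquad v=|V(x_\beta)|,\qquad s=\Im V'(x_\beta),
\]
so that $V-\lambda=U-k^4$. Decreasing $\eta$ only weakens the hypothesis \eqref{eq:alpha1}. As $1/\tau$ is Lipschitz near $+\infty$, we may therefore assume that $J_\beta\subset(x_\beta/2,\infty)$ and that $\tau\approx\tau_\beta$ on $J_\beta$. Both $g=V$ and $g=\Im V'$ satisfy $|g'|\lesssim\tau|g|$, so Gronwall's inequality gives $|g|\approx|g(x_\beta)|$ on $J_\beta$. Together with \eqref{eq:der} and \eqref{eq:alpha1}, this yields
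\begin{equation}\label{eq:compare}
|U^{(j)}|\lesssim v\tau_\beta^j\quad(1\le j\le m),\qquad\Im U'\approx s,\qquad|\Re V|\lesssim k^4\qquad\text{on }J_\beta .
\end{equation}
By \eqref{eq:slope} and \eqref{eq:imder},
\begin{equation}\label{eq:s}
\beta^{1-t_1}\tau_\beta^{1+t_2}\lesssim s\lesssim\beta\tau_\beta .
\end{equation}
We use Proposition~\ref{prop:main} with $J=[x_\beta-\ell,x_\beta+\ell]$ and $a'=b'=x_\beta$, where $\ell\le\Delta_\beta$ is chosen below. By \eqref{eq:compare}, the sign conditions hold and $A\approx s\ell^2/k^3$. Since $U(x_\beta)=0$, we have $|U|\le\ell\sup_J|U'|$ on $J$. So only the derivatives of order $j\ge1$ matter in $\|U\|_{\ell,J}$.

\medskip
\noindent\textbf{a) The case $|\alpha|\ge\beta$.} Here $v\lesssim k^4$. Let $\ell=r\Delta_\beta$ with $0<r<1$. By \eqref{eq:compare} we can take $M=Crv$ with $C$ independent of $r$. Fix $r$ so small that $M\le\eps_0k^4$. Then
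\[
M(k\ell)^{-n}\approx v\tau_\beta^n|\alpha|^{-n/4},
\]
which is comparable to the term $j=1$ of $\sigma(\beta)$. Next, \eqref{eq:s}, \eqref{eq:alpha2} and $1\le\beta\le|\alpha|$ give
\[
A\approx\frac{s\tau_\beta^{-2}}{|\alpha|^{3/4}}\gtrsim\frac{(\beta/\tau_\beta)^{1-t_2}\beta^{-t_1}}{|\alpha|^{3/4}}\gtrsim|\alpha|^{\theta-\frac34-t_1-t_2}.
\]
The exponent is positive, because $t_1+t_2\le\frac{\eps_1}{10(3+\eps_1)}<\frac{\eps_1}{4(4+\eps_1)}$. Hence, for $\beta\gtrsim1$ and a small $c>0$, we have $A\ge1$ and $k^4e^{-A/6}\lesssim e^{-A/12}\le\kappa(\beta)$. The claim follows from \eqref{eq:main}.

\medskip
\noindent\textbf{b) The case $|\alpha|<\beta$.} Here $v\approx\beta$. Put $q=k^5/(\beta\tau_\beta)$. Then $q\gtrsim1$ by \eqref{eq:alpha2}, and the term $j=n$ of $\sigma(\beta)$ is $\gtrsim k^4q^{-n}$. It suffices to obtain the bound $k^4q^{-n}$.

Let $d=\Delta_\beta(|\alpha|/\beta)^{1/2}\le\Delta_\beta$. By \eqref{eq:compare}, $d^j|U^{(j)}|\lesssim k^4$ on $J_\beta$ for $2\le j\le m$. For the first derivative we argue as in Landau's inequality. If $|x-x_\beta|<d$, Taylor's formula gives
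\[
d\,|\Re V'(x)|\le|\Re V(x+d)-\Re V(x)|+d^2\|V''\|_{L^\infty(J_\beta)}\lesssim k^4,
\]
so $|U'(x)|\lesssim k^4/d+s$. With $\ell=r\min\{d,k^4/s\}$ and $0<r<1$, we can thus take $M=Crk^4$ with $C$ independent of $r$. Fix $r$ so that $Cr\le\eps_0$. Then
\[
k\ell\approx\min\{kd,\ k^5/s\},\qquad A\approx\min\{sd^2/k^3,\ k^5/s\}.
\]
By \eqref{eq:s} and $k^4\lesssim\beta$,
\[
\frac{k^5}{s}\gtrsim q,\qquad kd\approx\frac{q\beta^{1/2}}{k^2}\gtrsim q,\qquad
\frac{sd^2}{k^3}\approx\frac{sk}{\beta\tau_\beta^2}\gtrsim q^{1/5}\,\frac{\beta^{1/5-t_1}}{\tau_\beta^{4/5-t_2}}\gtrsim q^{1/5}.
\]
The last step uses $\tau_\beta\lesssim\beta^{1/(4+\eps_1)}$, which follows from \eqref{eq:size}, together with $0\le t_2<\frac45$ and $\frac{4}{5(4+\eps_1)}\le\frac15-t_1$. Consequently $k\ell\gtrsim q$ and $A\gtrsim q^{1/5}$.

If $A\ge1$, both terms on the right of \eqref{eq:main} are therefore $\lesssim k^4q^{-n}$. If $A<1$, then $q\approx1$ and $k\ell\gtrsim1$. In that case a fixed bump function rescaled to $J$ already has quotient $\lesssim\ell^{-4}+k^4\lesssim k^4q^{-n}$. \qed

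\subsection{The semi-classical operator (Proof of Theorem \ref{thm:3})}
After a reflection about $x_0$ if necessary, $\Im W-\Im W(x_0)$ has the sign of $x-x_0$ near $x_0$. We have
\[
H_h-z=h^4\Big(\frac{\dd^4}{\dd x^4}+U-k^4\Big),\qquad k=\mu^{1/4}h^{-1},\qquad U=h^{-4}\big(W-W(x_0)\big).
\]
Take $J=[x_0-\ell,x_0+\ell]$ with $\ell\le1$, and $a'=b'=x_0$. Then $\|U\|_{\ell,J}\le M\coloneqq C\ell h^{-4}$, with $C$ independent of $\ell$ and $h$. Fix $\ell$ so small that $C\ell\le\eps_0\mu$ and that the sign conditions hold. Then $A=c/h$ for some $c>0$, and for small $h$ Proposition~\ref{prop:main} gives
\[
\frac{\|(H_h-z)\Psi\|}{\|\Psi\|}\lesssim h^{N+1}+e^{-c/(6h)}\lesssim h^{N+1}.
\]
This completes the proof. \qed

\begin{thebibliography}{9}

\bibitem{AS20}
A.~Arifoski and P.~Siegl.
Pseudospectra of the damped wave equation with unbounded damping.
\emph{SIAM J. Math. Anal.}, 52, 2020.

\bibitem{ANS26}
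A.~Arnal, T.~Nguyen Duc and P.~Siegl.
Resolvent estimates for one-dimensional Dirac operators with imaginary potentials.
Preprint, arXiv:2606.16049, 2026.

\bibitem{ArS23}
A.~Arnal and P.~Siegl.
Resolvent estimates for one-dimensional Schr\"odinger operators with complex potentials.
\emph{J. Funct. Anal.}, 284:109856, 2023.

\bibitem{BR16}
J.~Bremer and V.~Rokhlin.
Improved estimates for nonoscillatory phase functions.
\emph{Discrete Contin. Dyn. Syst.}, 36, 2016. arXiv:1505.05548.

\bibitem{Da99}
E.~B. Davies.
Semi-classical states for non-self-adjoint Schr\"odinger operators.
\emph{Comm. Math. Phys.}, 200:35--41, 1999.

\bibitem{HBR15}
Z.~Heitman, J.~Bremer and V.~Rokhlin.
On the existence of nonoscillatory phase functions for second order ordinary differential equations in the high-frequency regime.
\emph{J. Comput. Phys.}, 290, 2015. arXiv:1409.4381.

\bibitem{KN22}
D.~Krej\v{c}i\v{r}\'ik and T.~Nguyen Duc.
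Pseudomodes for non-self-adjoint Dirac operators.
\emph{J. Funct. Anal.}, 282, 2022. arXiv:2011.09433.

\bibitem{KS19}
D.~Krej\v{c}i\v{r}\'ik and P.~Siegl.
Pseudomodes for Schr\"odinger operators with complex potentials.
\emph{J. Funct. Anal.}, 276, 2019. arXiv:1705.01894.

\bibitem{ND}
T.~Nguyen Duc.
Pseudomodes for biharmonic operators with complex potentials.
\emph{SIAM J. Math. Anal.}, 55, 2023. arXiv:2201.03305.

\end{thebibliography}

\end{document}
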